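# Exact Enstrophy Flux Laws in Decaying Two-Dimensional Quantum Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the enstrophy flux of $N$ freely evolving point vortices at large superfluid Reynolds number, $\mathrm{Re_s}\propto N$, without a closure assumption. Two laws hold for any fixed number of eddy turnover times, across a wavenumber range of width $\mathrm{Re_s}^{1/2}$ up to logarithmic factors. First, a weak $k^{-3}$ tail placed on any smooth flow is stationary and carries the scale-independent flux $\eta=2\lambda k^3E(k)$, where $\lambda$ is an explicit stretching rate. This state has the spectrum, flux and range reported in simulations, at arbitrarily large $N$, but its Kraichnan–Batchelor constant is not universal. Second, when the tail is absent, vortex discreteness alone produces a scale-independent flux of order $1/\mathrm{Re_s}$, which we obtain in closed form. It has no accompanying $k^{-3}$ spectrum and can run towards large scales. We also show that narrow-band initial states cannot develop a cascade reaching the intervortex scale in a time independent of $\mathrm{Re_s}$.

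---

Planar Bose–Einstein condensates can hold enough quantized vortices to display collective hydrodynamics, including Onsager's large-scale clusters [1,2]. Well-separated vortices move as point vortices. Two-dimensional quantum turbulence (2DQT) then becomes a Hamiltonian $N$-body problem, and one may ask which laws of classical turbulence follow from its microscopic equations.

Reeves, Billam, Yu and Bradley [3] simulated this problem with up to 32,768 vortices, starting from energy concentrated near one wavenumber $k_i$. After about four turnover times they found a $k^{-3}$ spectrum with constant enstrophy flux, a range of width $\mathrm{Re_s}^{1/2}$, and a Kraichnan–Batchelor constant approaching $C'\approx1.6$. An analytic cascade is known for dipoles in a thermal bath [4], but to our knowledge no flux law has been derived for the Hamiltonian system. Rigorous work gives convergence to the Euler equation [5,6], Gaussian fluctuations [7], and, for Newtonian particles, the limiting form of the $N$-body distribution [8]. It does not determine the flux at wavenumbers that grow with $N$.

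In this Letter we determine that flux up to the intervortex wavenumber, apart from logarithmic factors. We prove that the $N$-vortex dynamics sustains a direct cascade over this whole range, and we compute its flux and its constant $C'$. We then obtain the flux in the absence of a cascade, which is a purely quantum effect proportional to the circulation quantum. Complete proofs are given in the Supplemental Material.

*Background.—* The classical theory [9] predicts $E(k)=C'\eta^{2/3}k^{-3}$ for an enstrophy flux $\eta$. If large eddies dominate the strain, small-scale vorticity behaves as a passive scalar. The exponent is then unchanged, but $\eta$ is linear in the spectral amplitude [10]. Such Batchelor spectra have been proved for forced passive scalars [11]. For decaying viscous flow, it is known that the enstrophy dissipation vanishes as the Reynolds number diverges [12]. Point vortices pose an additional difficulty: their shot noise has infinite enstrophy and is itself dynamically active.

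*Model.—* We take the doubly periodic model of Ref. [3] without its weak dissipative terms. There are $N/2$ vortices of each charge $\kappa_i=\pm1$. In units where the box side is 1 and the circulation quantum is $1/N$,

$$\dot x_i=\frac1N\sum_{j\ne i}\kappa_jV(x_i-x_j),\qquad V=\nabla^\perp G,\quad \Delta G=\delta-1. \tag{1}$$

Here $G$ has zero mean and $(a_1,a_2)^\perp=(-a_2,a_1)$. Almost every configuration evolves without collisions, conserving energy and phase-space volume [13]. At fixed $k_i$ the turnover time is of order one, $\mathrm{Re_s}=N(2\pi/k_i)^2$, and the intervortex wavenumber is $k_\ell=2\pi\sqrt N$. We write $\mathcal L=\ln N$ and consider $0\le t\le T$, with $T$ arbitrary but fixed.

*Spectrum.—* The vorticity is $\omega_N=N^{-1}\sum_i\kappa_i\delta_{x_i}$. The enstrophy below wavenumber $K$, and its flux, are

$$Z_K=\sum_k\chi(|k|/K)\,|\hat\omega_N(k)|^2,\qquad \Pi_K=-\dot Z_K. \tag{2}$$

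The filter $\chi$ is smooth, has compact support, and equals one near zero. This is the flux of Ref. [3] with a smoothed cutoff.

Statements about the interaction spectrum $E(k)$ refer to band averages. Thus $E=Bk^{-3}$ near $K$ means that

$$\sum_k g(|k|/K)\left[\langle|\hat\omega_N(k)|^2\rangle-\frac1N\right]=2B\int g(s)\frac{ds}{s} \tag{3}$$

for each smooth $g$ with compact support in $(0,\infty)$. Brackets denote the ensemble average. Every such $g$ is the difference of two filters.

*Initial condition.—* Given a zero-mean field $\omega_0$ with $\int|\omega_0|\le1$, we draw the vortices independently from the probability densities $2\rho_\pm$, where

$$\rho_\pm=\tfrac12(n\pm\omega),\qquad n=\sqrt{\omega^2+n_0^2}, \tag{4}$$

evaluated at $\omega=\omega_0$. The constant $n_0\ge0$ is fixed by $\int n=1$. The case $n_0=0$ is the rejection sampling of Ref. [3]. For $n_0>0$ we have the maximum-entropy form [14]

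$$2\rho_\pm=n_0e^{\pm\theta},\qquad\theta=\operatorname{arsinh}(\omega/n_0).$$

At later times, $\omega$ denotes the Euler solution starting from $\omega_0$, with velocity $u$ and streamfunction $\psi=G*\omega$. The fields $n$, $\theta$ and $\rho_\pm$ are defined from it as above.

*Dynamics.—* Consider first a smooth base field $\omega_0^{\rm b}$, such as a shell of modes near $k_i$, with an added random-phase tail:

$$\omega_0=\omega_0^{\rm b}+\sqrt{4\pi B}\,\zeta,\qquad \zeta=\sum_{0<|k|\le N}\frac{e^{i\phi_k+ik\cdot x}}{|k|}. \tag{5}$$

The phases are uniform and independent, apart from $\phi_{-k}=-\phi_k$. We take $B=b\mathcal L^{-10}$ with any fixed $b>0$. Either $\int|\omega_0^{\rm b}|<1$, or $\int|\omega_0^{\rm b}|=1$ and $\omega_0$ is renormalized so that $n_0=0$.

Let $e^{\pm\sigma(x,t)}$ be the singular values of the deformation gradient of the Euler flow generated by $\omega_0^{\rm b}$, and put $\Lambda(t)=\int\ln\cosh\sigma\,dx$.

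**Result 1 (direct cascade).** *Uniformly for $t\le T$ and $\mathcal L^7\le K\le\sqrt N/\mathcal L^{12}$,*

$$E(k,t)=Bk^{-3}\left[1+O(\mathcal L^{-1})\right],\qquad \int_0^t\langle\Pi_K\rangle\,ds=2B\left[\Lambda(t)+O(\mathcal L^{-1})\right]. \tag{6}$$

The energy remains concentrated at large scales, while the tail lies far above the shot noise throughout this range. Since $\Lambda>0$ unless the flow map is rigid, the accumulated transfer is towards small scales. If $\lambda>0$ is the mean of $\dot\Lambda$ over a time window, then to leading order in that window

$$\eta=2\lambda\,k^3E(k),\qquad C'=\left(\frac{B}{4\lambda^2}\right)^{1/3}. \tag{7}$$

Now remove the tail. A classical fluid would have negligible flux at high wavenumbers, but the vortex gas does not. Follow a fluid particle that is at $x$ at time $t$, together with a material line element whose direction at that time is $\hat r$. Let $x_s$ and $\hat r_s$ be the position and direction at an earlier time $s$, and define

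$$W(x,\hat r,t)=-\frac1{2\pi}\int_0^t\hat r_s^\perp\cdot\nabla\nabla\theta(x_s,s)\,\hat r_s\,ds. \tag{8}$$

An overbar will denote the uniform average over $\hat r$.

**Result 2 (quantum flux).** *Let $\omega_0$ be real analytic, for example a finite sum of modes, and let $n_0>0$. Uniformly for $t\le T$ and $\mathcal L^2\le K\le\sqrt N$,*

$$\langle\Pi_K(t)\rangle=\eta_q(t)+O(\varepsilon_K),\qquad k^3E(k,t)=O(\varepsilon_K), \tag{9}$$

*where, for some constant $C$,*

$$\eta_q=-\frac1N\frac{d}{dt}\int n^2\,\overline W\,dx,\qquad \varepsilon_K=\frac{\mathcal L^C}{N}\left(\frac1K+\frac K{\sqrt N}\right). \tag{10}$$

The flux $\eta_q$ depends on neither $K$ nor the filter. Whenever it is nonzero, it dominates the error from $K=\mathcal L^{C+1}$ to $K=\sqrt N/\mathcal L^{C+1}$. The mechanism is that the flow generates a pair correlation of order $1/N$ whose non-smooth part, $n^2W/N$, depends on the direction of the separation but not on its length. Straining such a correlation transfers enstrophy at the same rate through every scale.

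Equation (10) can be evaluated explicitly. For the single-mode flow $\omega\propto\cos k_iy$,

$$\eta_q=-\frac{t}{2\pi N}\int\frac{\omega^2\left[k_i^2n+(\partial_y\omega)^2/n\right]}{4+\omega^2t^2}\,dy, \tag{11}$$

which is negative for every $t>0$. For a general flow at early times,

$$\eta_q=\frac{t}{4\pi N}\int n^2\,D\psi:D\theta\,dx+O(t^2/N), \tag{12}$$

where $D$ is the traceless Hessian. If the one-point statistics of $\omega_0$ are taken to be Gaussian and isotropic, as is appropriate for a shell with many random phases, the leading term becomes $-(t/8\pi N)\int|\nabla\omega_0|^2$. In both examples discreteness acts with the sign of a negative viscosity.

*Discussion.—* Result 1 establishes the three signatures reported in Ref. [3] directly from Eq. (1), over an unbounded number of decades. The first relation in Eq. (7) is Batchelor's passive law [10]. What is new is its validity for the $N$-body system almost up to $k_\ell$. The second relation shows that these signatures do not fix $C'$.

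Result 2 shows that a constant flux over a range of width $\mathrm{Re_s}^{1/2}$ need not imply a $k^{-3}$ spectrum, or even forward transfer. The flux $\eta_q$ has the same order, $1/N$, as the collision terms of vortex kinetic theory [15]. Those terms describe slow relaxation of the mean flow, whereas Eq. (10) gives the instantaneous transfer through small scales.

For the narrow-band states of Ref. [3], including $n_0=0$, Eq. (S2) below bounds the enstrophy in the octave at $K=N^{1/4}$ by $C\mathcal L/\sqrt N$. A $k^{-3}$ range has equal enstrophy in every octave. In the dissipationless model, therefore, such a range cannot join $k_i$ to $k_\ell$ at fixed time as $N\to\infty$. The observed $C'\approx1.6$ can describe a limit only if the observation time grows with $N$.

Our results have definite limits. In Result 1 the tail is weak and is present initially; we do not prove that it forms spontaneously at late times. Result 2 requires $n_0>0$, and its flux is an ensemble mean that can be much smaller than the fluctuations of a single run. We do not prove that either range ends at $k_\ell$. The constants grow with $T$, so the error bounds do not constrain the finite-$N$ data of Ref. [3].

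*Conclusion.—* Freely evolving point vortices sustain a direct enstrophy cascade with an exactly computable flux over a range of width $\mathrm{Re_s}^{1/2}$, up to logarithms. Without a cascade they carry a second scale-independent flux, set by the circulation quantum. Equations (11) and (12) give parameter-free predictions for ensemble simulations.

---

# Supplemental Material

Constants $C,c>0$ may depend on the smooth initial field, $b$, $\chi$ and $T$, but not on $N$, $K$ or $t$. We write $(f,\mu^m)$ for the integral of $f$ against $m$ copies of a measure $\mu$, and set $\xi=\omega_N-\omega$.

The filter kernel is $P(r)=\sum_k\chi(|k|/K)e^{ik\cdot r}$, so that $Z_K=(P(x-y),\omega_N^2)$. It has unit integral, is radial up to rapidly decaying periodic images, and satisfies $|\nabla^jP|\le C_{jm}K^{2+j}(1+K|r|)^{-m}$ for all $j,m$.

## I. Sampling error

Following Ref. [16], define

$$H_\varphi(x,y)=[\nabla\varphi(x)-\nabla\varphi(y)]\cdot V(x-y),\qquad H_\varphi(x,x)=0.$$

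Because $V$ is odd, both $\mu=\omega_N$ and $\mu=\omega$ obey $\frac d{dt}(\varphi,\mu)=\frac12(H_\varphi,\mu^2)$ for time-independent $\varphi$. Subtracting gives

$$\frac d{dt}(\varphi,\xi)=\big((\partial_t+\mathcal A)\varphi,\xi\big)+\tfrac12(H_\varphi,\xi^2), \tag{S1}$$

where

$$\mathcal A=u\cdot\nabla+\mathcal B,\qquad \mathcal B\varphi(x)=\int V(x-z)\cdot\nabla\omega(z)\,\varphi(z)\,dz.$$

Since $\mathcal B\varphi=G*(\nabla^\perp\varphi\cdot\nabla\omega)$, the linear term in (S1) vanishes for $\varphi=\psi$ and for any smooth function of $\omega$.

We first show that if $\rho_\pm$ and $\nabla u$ are bounded by $C$, then

$$\Big\langle\sum_{|k|\le K}|\hat\xi(k)|^2\Big\rangle\le \frac{CK^2\mathcal L}{N}\qquad(K\le C\sqrt N). \tag{S2}$$

We use the modulated energy method [5], with the nearest-neighbour truncation of the two-component plasma [17].

Let $\mathcal F=-\frac12(G,\xi^2)$, with the vortex self-interactions omitted. It differs from $(\psi,\xi)$ by conserved energies, so $\dot{\mathcal F}=\frac12(H_\psi,\xi^2)$. Independence of the initial positions and $G\in L^2$ give $\langle|\mathcal F(0)|\rangle\le C/N$.

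Let $d_i$ be the distance from vortex $i$ to its nearest neighbour. Spread this vortex uniformly over a disc of radius $r_i=d_i/N^2$, changing $\xi$ into $\tilde\xi$. Put

$$h=G*\tilde\xi,\qquad\mathcal E=\int|\nabla h|^2,\qquad Y=N^{-2}\sum_i\ln(1/r_i).$$

The gradients of $G$ and $H_\psi$ are at most $C/|x-y|$. Spreading therefore changes each pair value, and each interaction with $\omega$, by $O(N^{-2})$. Including the self-interactions of the discs,

$$\mathcal E=2\mathcal F+\frac Y{2\pi}+O(N^{-1}),\qquad (H_\psi,\xi^2)=(H_\psi,\tilde\xi^2)+O(N^{-1}).$$

Integration by parts gives

$$(H_\psi,\tilde\xi^2)=-2\int u\cdot\nabla h\,\Delta h=2\int\partial_au_b\,\partial_ah\,\partial_bh.$$

Hence $|\dot{\mathcal F}|\le C(|\mathcal F|+Y+1/N)$.

To bound $Y$, note that Liouville's theorem keeps the $N$-vortex density below $C^N$. There are at most $N^N$ nearest-neighbour graphs, and almost surely each consists of trees attached to two-cycles. On each graph we integrate $\prod_i d_i^{-1/2}$ from the leaves inward. A leaf contributes $\int|r|^{-1/2}\le C$ and a two-cycle contributes $\int|r|^{-1}\le C$. Thus $\langle\prod_id_i^{-1/2}\rangle\le(CN)^N$, and Jensen's inequality gives $\langle Y\rangle\le C\mathcal L/N$ at all times.

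Gronwall's inequality now yields $\langle\mathcal E\rangle\le C\mathcal L/N$. Spreading changes $\hat\xi(k)$ by at most $|k|/N^2$, and (S2) follows.

For a fixed smooth $\omega_0$, the coefficients $\hat\omega(k,t)$ decay faster than any power. Equation (S2) then gives the octave bound used in the Discussion.

## II. Direct cascade

Put $a=\sqrt{4\pi B}=O(\mathcal L^{-5})$. We always have $\|\zeta\|_2^2\le C\mathcal L$ and $|\nabla\zeta|\le CN^2$. Hoeffding's inequality on a grid of spacing $N^{-2}$ gives $\|\zeta\|_\infty\le C\mathcal L$ outside an event of probability $N^{-3}$. That event is negligible because $|Z_K|\le CN$.

The difference $\omega'=\omega-\omega^{\rm b}$, with velocity $u'$, obeys

$$\partial_t\omega'+u\cdot\nabla\omega'=-u'\cdot\nabla\omega^{\rm b}.$$

Hence $\|\omega'\|_\infty\le Ca\mathcal L$. Splitting the Biot–Savart integral at distance $N^{-3}$ gives the standard estimate [18]

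$$\|\nabla u'\|_\infty\le C\mathcal L\|\omega'\|_\infty+CN^{-3}\|\nabla\omega'\|_\infty.$$

As long as $\|\nabla u'\|_\infty\le1$, transport gives $\|\nabla\omega'\|_\infty\le CN^2$, and therefore $\|\nabla u'\|_\infty\le Ca\mathcal L^2\ll1$. By continuity this holds up to time $T$. The flow maps $X_t$ and $X_t^{\rm b}$ consequently differ by $O(a\mathcal L^2)$ in $C^1$.

Equation (S2) now applies. With the Cauchy–Schwarz inequality, it lets us replace $\omega_N$ by $\omega$ in $Z_K$ with mean error $O(K\sqrt{\mathcal L/N})$. Since $X_t$ preserves area,

$$Z_K[\omega]=\int\omega_0^2-\frac12\iint P(X_tx-X_ty)\,[\omega_0(x)-\omega_0(y)]^2\,dx\,dy. \tag{S3}$$

We simplify the double integral in two steps:

1. Dropping $\omega_0^{\rm b}$ from the increment costs $O(K^{-2}+a\mathcal L/K)$.
2. Replacing $X_t$ by $X_t^{\rm b}$ changes the kernel by $O(a\mathcal L^2)$ in $L^1$, and so costs $O(a^3\mathcal L^4)$.

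In the stated range of $K$, all these errors are $O(\mathcal L^{-11})=O(B/\mathcal L)$. If $n_0=0$, the normalizing factor is $1+O(a\sqrt{\mathcal L})$, which leaves the estimates unchanged.

The kernel is now independent of the phases, and

$$\tfrac12\langle[\zeta(x)-\zeta(y)]^2\rangle=\text{const}+G(x-y),$$

up to a truncation error of $L^2$ norm $O(1/N)$. That error contributes $O(BK/N)$. With $\mathcal Y=(X_t^{\rm b})^{-1}$, we obtain

$$\langle Z_K(0)-Z_K(t)\rangle=4\pi B\iint P(x-y)\,[G(\mathcal Yx-\mathcal Yy)-G(x-y)]\,dx\,dy+O(B/\mathcal L).$$

For $r=x-y$, the bracket equals $(2\pi)^{-1}\ln|\nabla\mathcal Y(x)\hat r|+O(|r|)$. A matrix with singular values $e^{\pm\sigma}$ has

$$\overline{\ln|\nabla\mathcal Y\,\hat r|}=\ln\cosh\sigma.$$

This proves the flux law in Eq. (6).

Its leading term does not depend on $\chi$. Subtracting the laws for two filters shows that every band sum (3) is constant in time to within $O(B/\mathcal L)$. At $t=0$ the band sum is $4\pi B\sum_kg(|k|/K)/|k|^2=2B\int g\,ds/s$, to the same accuracy. This proves Result 1. ∎

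## III. The $N$-vortex distribution

Assume now the hypotheses of Result 2. As in Refs. [6,8], we compare the true distribution with a product distribution. We need to control their ratio to relative accuracy $N^{-1/2}$.

Let $\mathbb P_t$ be the distribution of independent vortices with densities $2\rho_\pm(t)$, and let $\mathbb E_t$ be its expectation. Write $\xi=N^{-1}\sum_i\xi_i$, where the measures $\xi_i=\kappa_i(\delta_{x_i}-2\rho_{\kappa_i})$ are centred under $\mathbb P_t$.

We say that $Y=\tilde O(y)$ if $\|Y\|_{L^p(\mathbb P_t)}\le(p\mathcal L)^Cy$ for all $p\ge2$. Taking $p=\mathcal L^3$ shows that $|Y|\le\mathcal L^{C}y$, with a larger $C$, outside an event of probability $e^{-\mathcal L^3}$. For nonrandom quantities, $\tilde O$ simply hides powers of $\mathcal L$.

### Moment bounds

Let $g_{i_1\dots i_m}$, with $m\le3$, be functions of $x_{i_1},\dots,x_{i_m}$ that are centred in each variable. Decoupling [19] and Proposition 2.4 of Ref. [20] give, for $p>2$,

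$$\Big\|N^{-m}\sum_{\rm distinct}g_{i_1\dots i_m}\Big\|_p\le Cp^mN^{-m/2}\|g\|_*, \tag{S4}$$

$$\|g\|_*=\max_{i_1\dots i_m}\ \max_{J\subseteq\{1,\dots,m\}}N^{-|J|/2}\sup_{x_J}\|g_{i_1\dots i_m}\|_{L^2(x_{J^c})}.$$

For bounded kernels with $m=2$, Eq. (2.18) of Ref. [20] also bounds the left side by $Cp\|g\|_\infty/N$. Centring a kernel increases $\|g\|_*$ by at most a constant factor.

For a symmetric kernel $f$, define $U[f]=N^{-2}\sum_{i\ne j}(f,\xi_i\xi_j)$. Separating the terms $i=j$ gives

$$\big|(f,\xi^2)-U[f]\big|\le \frac CN\sup_{x,\pm}\Big(|f(x,x)|+\Big|\int f(x,y)\rho_\pm(y)\,dy\Big|\Big). \tag{S5}$$

For smooth symmetric $f$, Eq. (S1) implies

$$\frac d{dt}(f,\xi^2)=\big((\partial_t+\mathcal A_x+\mathcal A_y)f,\xi^2\big)+(Q_f,\xi^3), \tag{S6}$$

where $Q_f(x,y,z)=H_{f(\cdot,z)}(x,y)$.

Put $\epsilon=N^{-1/2}$ and $\beta_{xy}=1/(|x-y|+\epsilon)$. We claim that

$$|\nabla f|\le\beta_{xy},\quad|\nabla^2f|\le\beta_{xy}^2,\quad|\nabla f(x,x)|\le1\quad\Longrightarrow\quad(Q_f,\xi^3)=\tilde O(N^{-3/2}). \tag{S7}$$

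Use the first-derivative bounds when $|x-y|\ge\epsilon$ and the second-derivative bound otherwise. This gives

$$|Q_f|\le C\beta_{xy}(\beta_{xz}+\beta_{yz}),\qquad |Q_f(x,y,x)|\le C\beta_{xy}^2,\qquad Q_f(x,x,z)=0.$$

Also, $Q_f$ is symmetric in its first two arguments. Expand $(Q_f,\xi^3)$ over triples of vortex indices.

- *Three distinct indices.* Since $\|Q_f\|_*\le C\mathcal L$, Eq. (S4) gives $\tilde O(N^{-3/2})$.
- *Two distinct indices.* These terms have the form $N^{-3}\sum_{i\ne j}g_{ij}$, with $g_{ij}$ centred in $x_j$ and $|g_{ij}|\le\mathcal L^C\beta_{x_ix_j}^2$. The fully centred part has $\|g\|_*=\tilde O(\sqrt N)$. The average over $x_i$ is uniformly $\tilde O(1)$. Applying (S4) with $m=2$ and $m=1$, respectively, gives $\tilde O(N^{-3/2})$ for both.
- *One index.* These terms total $O(\mathcal L/N^2)$.

This proves (S7).

### Change of measure

The density of $\mathbb P_t$ is $n_0^N\exp[N(\theta,\omega_N)]$. Start the vortices from $\mathbb P_s$ at any time $s\in[0,T]$, and let $e^R$ be their density relative to $\mathbb P_t$ at time $t$. Liouville's theorem, conservation of $(\theta,\omega)$, and Eq. (S1) give, along trajectories,

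$$\dot R=\Phi:=-\tfrac N2(H_\theta,\xi^2). \tag{S8}$$

The kernel $H_\theta$ is bounded. Hence $\|\Phi\|_p\le Cp$, and $\mathbb E_te^{c|\Phi|}\le2$ for small $c$. This is the type of estimate that underlies Ref. [6].

Let $M(t)=\mathbb E_te^{(1+\alpha(t))R}$, which is the mean of $e^{\alpha R}$ in the evolving ensemble. Then

$$\dot M=\mathbb E_t\big[(\alpha\Phi+\dot\alpha R)e^{(1+\alpha)R}\big].$$

Apply the inequality $c\Phi y\le y\ln y+e^{c\Phi}$ with $y=e^{(1+\alpha)R}$. Choosing $\alpha(s)=1$ and $\dot\alpha=-\alpha(1+\alpha)/c$ gives $\dot M\le2/c$. The same argument works backward in time. Thus, for some fixed $\alpha>0$ and all $s,t\in[0,T]$,

$$\mathbb E_te^{(1+\alpha)R}\le C. \tag{S9}$$

By Hölder's inequality, every $\tilde O$ bound also holds in these evolved ensembles. From now on $R$ refers to $s=0$.

### Pair correction

Let $H^\epsilon$ be $H_\theta$ multiplied by a smooth radial cutoff that vanishes for $|x-y|\le\epsilon$ and equals one for $|x-y|\ge2\epsilon$. Define $w$ by

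$$(\partial_t+\mathcal A_x+\mathcal A_y)w=-H^\epsilon,\qquad w|_{t=0}=0.$$

Write $w=w_0+w_1$, where $w_0$ solves the same problem with $\mathcal B$ omitted. Then $w_0$ is minus the time integral of $H^\epsilon$ along pairs of fluid trajectories. The Euler flow map is smooth, so $|\nabla^jw_0|\le C\beta_{xy}^j$ for $j\le2$, and $w_0$ vanishes near the diagonal. Taylor expansion gives

$$w_0(x,x-r)=W(x,\hat r,t)+O(|r|)\qquad(|r|\ge C\epsilon). \tag{S10}$$

The remainder $w_1$ is driven by $-(\mathcal B_x+\mathcal B_y)w_0$. We estimate it in the norm $\sup(|f|+|\nabla f|+|\nabla^2f|/\beta_{xy})$, which transport changes by at most a constant factor. Derivatives pass through the convolution in $\mathcal B$, and

$$\int\frac{\beta_{zy}}{|x-z|}\,dz\le C\min(\mathcal L,\beta_{xy}),\qquad\int\frac{\beta_{zy}^2}{|x-z|}\,dz\le C\mathcal L\,\beta_{xy}.$$

Hence $\mathcal B_x$ and $\mathcal B_y$ are bounded in this norm uniformly in $N$, and the driving term has norm at most $C\mathcal L$. Gronwall's inequality gives

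$$|w_1|+|\nabla w_1|\le C\mathcal L,\qquad|\nabla^2w_1|\le C\mathcal L\,\beta_{xy}. \tag{S11}$$

In particular, $w/(C\mathcal L)$ satisfies the hypotheses of (S7).

Set $\mathcal R=\frac N2(w,\xi^2)$. Equations (S6) and (S8) give

$$\frac d{dt}(R-\mathcal R)=-\tfrac N2(H_\theta-H^\epsilon,\xi^2)-\tfrac N2(Q_w,\xi^3).$$

The first kernel is bounded and supported in $|x-y|\le2\epsilon$. By (S4), (S5) and (S7), both terms are $\tilde O(N^{-1/2})$. We integrate along trajectories run backward from $\mathbb P_t$, using (S9) at each intermediate time. The result is

$$R=\mathcal R+\tilde O(N^{-1/2}). \tag{S12}$$

Let $\Psi(z)$ be $e^z$ multiplied by a smooth cutoff that falls from one to zero on $[\mathcal L^2,\mathcal L^2+1]$. Events of $\mathbb P_t$-probability $e^{-\mathcal L^3}$ are negligible under the weight $\Psi$, since $\Psi\le e^{\mathcal L^2+1}$. By (S9) they are also negligible in the true ensemble, where the event $R>\mathcal L^2-1$ has probability $O(e^{-\alpha\mathcal L^2})$. Outside these events, $\Psi(\mathcal R)=e^R[1+\tilde O(N^{-1/2})]$. Therefore

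$$Y=\tilde O(y)\quad\Longrightarrow\quad\langle Y\rangle=\mathbb E_t[Y\Psi(\mathcal R)]+\tilde O(yN^{-1/2}). \tag{S13}$$

The same argument applies to the first three derivatives of $\Psi$. If $\mathcal R'=\mathcal R+\tilde O(N^{-1/2})$, then $\mathbb E_t\Psi^{(j)}(\mathcal R')$ and $\mathbb E_t|\Psi^{(j)}(\mathcal R')|$ both equal $1+\tilde O(N^{-1/2})$.

### Correlations of a few vortices

Fix a set $I$ of at most three indices. Let $\xi'$ and $\mathcal R'$ be $\xi$ and $\mathcal R$ with the measures $\xi_i$, $i\in I$, removed. With $h(x)=\int w(x,z)\,\xi'(dz)$,

$$\mathcal R-\mathcal R'=\sum_{i\in I}(h,\xi_i)+\frac1{2N}\sum_{i,j\in I}(w,\xi_i\xi_j).$$

By (S4) with $m=1$, both $h(x)$ and $\nabla h(x)$ are $\tilde O(N^{-1/2})$, uniformly in $x$.

Expand $\Psi(\mathcal R)$ to second order about $\mathcal R'$, and average over the vortices outside $I$. Up to an error $\tilde O(N^{-3/2})$ that is uniform in $x_I$, the result is a sum of functions of at most two positions. Its nonconstant part is $\tilde O(N^{-1/2})$. For an integrable function $g(x_I)$ there are three consequences.

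(a) If $g$ is centred in one variable, then $\mathbb E_t[g\Psi(\mathcal R)]=\tilde O(N^{-1/2})\,\mathbb E_t|g|$.

(b) If $g$ is centred in three variables, then $\mathbb E_t[g\Psi(\mathcal R)]=\tilde O(N^{-3/2})\,\mathbb E_t|g|$.

(c) If $I=\{i,j\}$ and $g$ is centred in both variables, only terms involving both positions survive:

$$\mathbb E_t[g\Psi(\mathcal R)]=\frac{\kappa_i\kappa_j}N\,\mathbb E_t\big[g\,(w+v)(x_i,x_j)\big]+\tilde O(N^{-3/2})\,\mathbb E_t|g|. \tag{S14}$$

Here $v(x,y)=N\,\mathbb E_t[\Psi''(\mathcal R')h(x)h(y)]$, and $|v|+|\nabla v|=\tilde O(1)$.

## IV. Quantum flux

The Euler solution remains analytic [21]. Hence $P*\omega-\omega$ and its derivatives are $O(e^{-cK})$, which is negligible for $K\ge\mathcal L^2$.

Expand $Z_K$ about $\omega$. Applying (S1) with $\varphi=\omega$ and (S6) with $f=P(x-y)$ gives

$$-\Pi_K=(q_0+q_1,\xi^2)+(Q_P,\xi^3)+O(e^{-cK}), \tag{S15}$$

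$$q_0=[u(x)-u(y)]\cdot\nabla P(x-y),\qquad q_1=(\mathcal B_x+\mathcal B_y)P+H_\omega.$$

The kernel $q_0$ vanishes on the diagonal and obeys $|q_0|\le CK^2(1+K|x-y|)^{-4}$. Incompressibility gives $\int q_0\,dy=0$, so for any Lipschitz function $f$,

$$\Big|\int q_0(x,y)f(y)\,dy\Big|\le \frac CK\|\nabla f\|_\infty. \tag{S16}$$

The kernel $q_1$ would vanish off the diagonal if $P$ were a delta function. Since $\|V(\cdot+r)-V\|_1\le C|r|\ln(2/|r|)$,

$$|q_1|\le CK,\qquad\sup_x\int|q_1|\,dy\le C\mathcal L/K.$$

On the diagonal, $q_1(x,x)=2\int P(r)V(r)\cdot\nabla\omega(x-r)\,dr$. The first two terms in the Taylor expansion of $\nabla\omega$ integrate to zero by the square symmetry of $P$ and $G$. Thus $q_1(x,x)=O(1/K)$.

By (S5), the quadratic term in (S15) is therefore $U[q_0]+U[q_1]+\tilde O(1/NK)$. Equation (S4) gives $U[q_0]=\tilde O(K/N)$ and $U[q_1]=\tilde O(1/N)$. For $K\le\sqrt N$, the kernel $P/(CK^2)$ satisfies the hypotheses of (S7), so the cubic term is $\tilde O(K^2N^{-3/2})$. All three terms are $\tilde O(K/N)$. We may therefore average them using (S13), with error $\tilde O(KN^{-3/2})$.

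**The cubic term.** The integral of $|Q_P|$ over any two of its variables is at most $CK$. On the diagonal,

$$Q_P(x,y,x)=-\nabla P(y-x)\cdot V(x-y).$$

This has $L^1$ norm $O(1)$, because the singular part of $V$ is azimuthal and $\nabla P$ is radial. Terms with three distinct indices contribute $\tilde O(KN^{-3/2})$ by (b). Terms with two carry an extra factor $1/N$ and contribute the same order by (a). Terms with one index are $O(K/N^2)$.

**The term $U[q_1]$.** Equation (S14) and the $L^1$ bound on $q_1$ give a contribution $\tilde O(1/NK)$.

**The term $U[q_0]$.** By (S16),

$$(q_0,\xi_i\xi_j)=\kappa_i\kappa_j\,[q_0(x_i,x_j)+O(1/K)].$$

Insert this in (S14). The Lipschitz kernels $w_1$ and $v$ contribute $\tilde O(1/NK)$, again by (S16). Summing over $i\ne j$ replaces the one-vortex densities by $n$, up to $O(1/N)$. Hence

$$\langle\Pi_K\rangle=-\frac1N\iint q_0\,w_0\,n(x)n(y)\,dx\,dy+O(\varepsilon_K).$$

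Separations $|r|\le C\epsilon$ contribute $O(K^2/N)$ to the integral, which is within the stated error. Elsewhere we use (S10), expand $u$ and $n$ about $x$, and use $\int r\cdot\nabla P\,d^2r=-2$ for the radial integration. This gives

$$\langle\Pi_K\rangle=\frac2N\int n^2\,\overline{(\hat r\cdot\nabla u\,\hat r)\,W}\,dx+O(\varepsilon_K). \tag{S17}$$

It remains to identify this expression with Eq. (10). The angle $\phi$ of a material line element obeys $\partial_\phi\dot\phi=-2\,\hat r\cdot\nabla u\,\hat r$. The source in Eq. (8) has zero angular mean. Consequently

$$(\partial_t+u\cdot\nabla)\overline W=-2\,\overline{(\hat r\cdot\nabla u\,\hat r)\,W}.$$

Since $n$ is transported by $u$, the leading term of (S17) equals $\eta_q$.

Finally, subtracting the flux laws for two filters shows that each band sum (3) changes by $O(\varepsilon_K)$ up to time $T$. Initially its summand is

$$|\hat\omega_0|^2-\frac2N\big(|\hat\rho_+|^2+|\hat\rho_-|^2\big),$$

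whose band sum is $O(\varepsilon_K)$. This proves Result 2. ∎

**Examples.** In a shear flow $\omega(y)$, a line element obeys $\frac d{ds}\ln|r_s|=-\omega\,\hat r_x\hat r_y$, and $\hat r^\perp\cdot\nabla\nabla\theta\,\hat r=\theta''\hat r_x\hat r_y$. Hence

$$W=\frac{\theta''}{2\pi\omega}\ln\frac{|r_t|}{|r_0|},\qquad \overline W=-\frac{\theta''}{4\pi\omega}\ln\Big(1+\frac{\omega^2t^2}4\Big).$$

Using $n^2\theta''=n\omega''-\omega\,\omega'^2/n$ and $\omega''=-k_i^2\omega$ gives Eq. (11).

For a general flow,

$$W=-\frac t{2\pi}\,\hat r^\perp\cdot D\theta\,\hat r+O(t^2),\qquad \hat r\cdot\nabla u\,\hat r=-\hat r^\perp\cdot D\psi\,\hat r.$$

The two quadratic forms have mean product $D\psi:D\theta/4$, so (S17) gives Eq. (12).

For an isotropic Gaussian field, $D\psi$ and $D\omega$ are independent of $\omega$ and $\nabla\omega$ at the same point. Then $n^2D\theta$ may be replaced by $nD\omega$ in the average. The identities $\int n=1$ and $\int D\psi:D\omega=-\frac12\int|\nabla\omega|^2$ give the value quoted after Eq. (12).
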